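\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\Hd}{\widehat{H}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sht}{{\rm Sht}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title{Distinction and Langlands parameters: the inseparable case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a split reductive group and let $K$ be a global function field of characteristic $2$, so that $K$ is a quadratic extension of $k=K^2$. We prove that if a cuspidal automorphic representation of $G(\A_K)$ has a non-zero period over $G(\A_k)$, then its Langlands parameter is fixed by a Chevalley involution of the dual group. There is no restriction on $G$ or on the ramification, and the representation need not be generic or tempered. We deduce the same statement for the semisimple parameter of every irreducible representation of $G(E)$ distinguished by $G(E^2)$, where $E$ is a local field of characteristic $2$. The proof uses middle-dimensional cycles on stacks of shtukas defined by Frobenius pullback. The involution is found by deforming the Frobenius map to separable double covers.
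\end{abstract}

\maketitle

\section{Introduction}

Let $K/k$ be a quadratic extension of global function fields and let $G$ be a split connected reductive group, with dual group $\Gd$. A cuspidal automorphic representation of $G(\A_K)$ is called distinguished if the period
\begin{equation*}
   P(\varphi) = \int_{G(k) \backslash G(\A_k)} \varphi(h) \, dh
\end{equation*}
does not vanish on it (the centre is dealt with in \S~2.1). One would like to read distinction from the Langlands parameter $\sigma$. For $G={\rm GL}_n$ and $K/k$ separable, Asai factors serve this purpose. Flicker's integral \cite{fl} relates the period to a pole of the Asai $L$-function, and Henniart and Lomel\'i \cite{hl} prove the local equality
\begin{equation*}
   \gamma_{E/F}(s,\pi,r_{\mathcal{A}},\psi) = \gamma_F^{\rm Gal}(s,{}^\otimes{\rm I}(\sigma),\psi),
\end{equation*}
which ties Asai factors to tensor induction. For general $G$, the conjectures of Prasad \cite{pr} predict that the Galois conjugate of a distinguished parameter is its image under a Chevalley involution of $\Gd$, that is, an involution acting by inversion on a maximal torus.

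In characteristic $2$ there is one more quadratic extension, namely $K/K^2$. It is the subject of this paper. There is now no Galois conjugation and no tensor induction. The group ${\rm Res}_{K/k}G$ is not reductive, and $G(k)$ is the image of the Frobenius endomorphism of $G(K)$. So the period, which we call the Frobenius period, lies outside the conjectures of \cite{pr,sv,bzsv}. We show that it is nevertheless governed by a dual group. Let $\theta$ be a Chevalley involution and put $\Hd = \Gd^{\theta}$. Let $\mathcal{A}_\sigma$ be the space of cusp forms with parameter $\sigma$, in the sense of V.~Lafforgue \cite{laf}. Our main result, Theorem~4.2, is the implication
\begin{equation} \label{main}
   P \vert_{\mathcal{A}_\sigma} \neq 0 \quad \Longrightarrow \quad \sigma \text{ is conjugate to a parameter with values in } \Hd .
\end{equation}
Its local counterpart is Theorem~5.1. For a local field $E$ of characteristic $2$ and any smooth irreducible representation $\pi$ of $G(E)$, with Genestier-Lafforgue parameter $\sigma_\pi$,
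\begin{equation} \label{mainloc}
   {\rm Hom}_{G(E^2)}(\pi,1) \neq 0 \quad \Longrightarrow \quad \sigma_\pi \text{ is conjugate to a parameter with values in } \Hd .
\end{equation}

The group $\Hd$ is the complexified maximal compact subgroup of the split real form of $\Gd$. It is ${\rm O}_n$ for ${\rm GL}_n$, and it has type $C_4$, $A_7$, $D_8$ for $E_6$, $E_7$, $E_8$. One consequence of \eqref{main} is that a single period forces $r \circ \sigma$ to be orthogonal for every representation $r$ of $\Gd$. In characteristic different from $2$, orthogonal parameters of ${\rm GL}_n$ are detected by a product of two theta functions on a metaplectic double cover \cite{bg,ka}. That cover does not exist in characteristic $2$.

The involution appears through a local computation. The map $t \mapsto t^2$ sends each Schubert cell of the affine Grassmannian into a cell of exactly twice its dimension. Theorem~3.3 states that the top cohomology of the pullback of the Satake sheaf of a representation $V$ is the space of $\Hd$-coinvariants of $V$. To prove it we deform $t^2$ to the separable covers $t(t-s)$. The Frobenius cycle then becomes a diagonal, whose class is the Poincar\'e pairing on intersection cohomology, and this pairing is invariant under $\Hd$.

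The remainder of the argument is global. Frobenius pullback of shtukas extends $P$ to a system of linear forms on the cohomology of all stacks of shtukas, indexed by $\Hd$-invariant linear forms on representations of $\Gd$. They are invariant under the partial Frobenius morphisms. A construction of Drinfeld \cite{lz} then shows that $P$ annihilates the excursion operators which vanish on $\Hd$. The local statement follows by means of Poincar\'e series.

Several of these ideas have precedents for algebraic subgroups of $G$. Gaitsgory and Nadler \cite{gn} obtain a subgroup of $\Gd$ from the loop space of a spherical variety. Cycles on shtukas attached to periods go back to Yun and Zhang \cite{yz}, and Liu and Wang \cite{lw,wa} construct them from local classes. The finiteness argument in \S~4.3 is modelled on that of Yun \cite{yun}. Our use of Poincar\'e series follows \cite{psp,ganl}.

Implication \eqref{main} is not vacuous. We show that distinguished cusp forms exist for every simple $G$ other than ${\rm SO}_{2n+1}$, over every $K$ of characteristic $2$ (Corollary~5.5). For these groups the annihilator of the unramified part of $C_c^\infty(G(E^2)\backslash G(E))$ is exactly the ideal of $\Hd$ (Proposition~5.6). We do not prove a converse to \eqref{main} or \eqref{mainloc} for individual parameters, and \eqref{mainloc} says nothing about the monodromy operator.

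\section{Frobenius periods and Chevalley involutions}

\noindent{\bf 2.1} Fix an odd prime $\ell$ and a square root of $2$ in $\Ql$. Functions, sheaves and representations have coefficients in $\Ql$, and Haar measures give rational volume to compact open subgroups. Let $G$ be a split connected reductive group over $\mathbb{F}_2$. Let $\Lambda$ be its coweight lattice and $2\rho$ the sum of its positive roots. For a dominant $\lambda \in \Lambda$, put $d_\lambda = \langle 2\rho,\lambda \rangle$, and let $V_\lambda$ be the irreducible representation of $\Gd$ of highest weight $\lambda$.

Let $X$ be a smooth projective geometrically connected curve over a finite field $\mathbb{F}_q$ of characteristic $2$, with function field $K$. Let $\Gamma$ be the absolute Galois group of $K$. Put $k=K^2$, and let $\nu : X \rightarrow X'$ be the corresponding morphism of curves over $\mathbb{F}_q$. It is finite, flat and radicial of degree $2$.

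Let $Z$ be the maximal central torus of $G$. Fix an id\`ele $a$ of $k$ of non-zero degree and put $\Xi = \{ \chi(a) : \chi \in X_*(Z) \}$. Let $\mathcal{A}$ be the space of smooth cuspidal functions on $G(K)\Xi \backslash G(\A_K)$. These functions have compact support, and $\mathcal{A}$ is a semisimple representation of $G(\A_K)$. The Frobenius period is
\begin{equation*}
   P(\varphi) = \int_{G(k)\Xi \backslash G(\A_k)} \varphi(h) \, dh, \qquad \varphi \in \mathcal{A}.
\end{equation*}
The integral is a finite sum, by the case of Lemma~4.3 in which there are no legs.

\bigskip

\noindent{\bf 2.2} All Chevalley involutions of $\Gd$ are conjugate under $\Gd$. Let $\theta$ be one of them, inverting the maximal torus $A$. Its fixed group $\Hd$ is reductive, and possibly disconnected. For $G = {\rm GL}_n$, ${\rm SO}_{2n+1}$, ${\rm Sp}_{2n}$, ${\rm SO}_{2n}$ it is, respectively,
\begin{equation*}
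   {\rm O}_n, \qquad {\rm GL}_n, \qquad {\rm S}({\rm O}_n \times {\rm O}_{n+1}), \qquad {\rm S}({\rm O}_n \times {\rm O}_n).
\end{equation*}
We need the easy half of the Cartan-Helgason theorem:
\begin{equation} \label{ch}
   \dim (V_\mu^*)^{\Hd} \leq 1, \quad \text{and} \quad (V_\mu^*)^{\Hd} = 0 \text{ unless } \mu \in 2\Lambda .
\end{equation}
Indeed, a Borel subgroup $B \supset A$ is opposite to $\theta(B)$, so $\Hd B$ is open in $\Gd$. An invariant linear form is therefore determined by its value on a highest weight vector. Since $\Hd$ contains the $2$-torsion subgroup of $A$, this value is zero unless $\mu \in 2\Lambda$.

\bigskip

\noindent{\bf 2.3} Let $\mathcal{O}(\Gd^n)^{\Gd}$ be the ring of regular functions on $\Gd^n$ invariant under simultaneous conjugation. To such a function $f$ and to $\gamma = (\gamma_1,\ldots,\gamma_n) \in \Gamma^n$, V.~Lafforgue \cite{laf} attaches an excursion operator $S_{f,\gamma}$ on $\mathcal{A}$, commuting with $G(\A_K)$. He obtains a decomposition $\mathcal{A} = \bigoplus_\sigma \mathcal{A}_\sigma$, indexed by conjugacy classes of continuous homomorphisms $\sigma : \Gamma \rightarrow \Gd(\Ql)$ whose image has reductive Zariski closure. On $\mathcal{A}_\sigma$, the operator $S_{f,\gamma} - f(\sigma(\gamma))$ is locally nilpotent. Here $\sigma(\gamma) = (\sigma(\gamma_1), \ldots, \sigma(\gamma_n))$.

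Let $E$ be a local field of characteristic $2$, with Weil group $\mathcal{W}_E$. Genestier and Lafforgue \cite{gl} attach a semisimple parameter $\sigma_\pi : \mathcal{W}_E \rightarrow \Gd(\Ql)$ to every smooth irreducible representation $\pi$ of $G(E)$. We use the following properties.

\begin{itemize}

\item[(a)] (Regularity). \emph{For $f \in \mathcal{O}(\Gd^n)^{\Gd}$ and $\gamma \in \mathcal{W}_E^n$, there is an element $z_{f,\gamma}$ of the Bernstein centre of $G(E)$ which acts on each $\pi$ by $f(\sigma_\pi(\gamma))$.}

\item[(b)] (Local-global compatibility). \emph{If $\Pi \subset \mathcal{A}_\sigma$ is irreducible and $v$ is a place of $K$, then $\sigma_{\Pi_v}$ is the semisimplification of $\sigma \vert_{\mathcal{W}_{K_v}}$.}

\item[(c)] (Normalization). \emph{The parameter of an unramified representation is its Satake parameter. The construction is compatible with inflation to a central extension of $G$ by a split torus.}

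\end{itemize}

Let $\mathcal{I}_n \subset \mathcal{O}(\Gd^n)^{\Gd}$ be the ideal of functions vanishing on $\Hd^n$.

\bigskip

\noindent{\bf 2.4. Lemma.} \emph{Let $\sigma$ be a global or local parameter as above. If $f(\sigma(\gamma)) = 0$ for all $n$, all $f \in \mathcal{I}_n$ and all $\gamma$, then a conjugate of $\sigma$ has values in $\Hd$.}

\medskip

\noindent \emph{Proof.} The image of $\sigma$ has a finitely generated Zariski dense subgroup. In the global case this is because the image is a compact $\ell$-adic Lie group, and in the local case because inertia has finite image. Choose $\gamma$ so that the entries of $\sigma(\gamma)$ generate such a subgroup.

The morphism $\Hd^n /\!/ \Hd \rightarrow \Gd^n /\!/ \Gd$ is finite \cite{vi}, so its image is the zero set of $\mathcal{I}_n$. Hence some $y \in \Hd^n$ with closed $\Hd$-orbit has the same image in $\Gd^n /\!/ \Gd$ as $\sigma(\gamma)$. A tuple in a reductive group has closed orbit if and only if it generates a subgroup with reductive Zariski closure \cite{ri}. So $y$ and $\sigma(\gamma)$ both have closed $\Gd$-orbits, and they are conjugate. \qed

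\section{Characterization of the dual group}

\noindent{\bf 3.1} Let $\Omega$ be an algebraically closed field containing $\mathbb{F}_q$. Let $\Gr = G(\Omega((t)))/G(\Omega[[t]])$ be the affine Grassmannian, and let $\Gr^\lambda$ be the Schubert cell of $t^\lambda$, of dimension $d_\lambda$. Write $V \mapsto \mathcal{S}_V$ for the geometric Satake equivalence. We list the properties that we use; see \cite{mv,gi,zhu} and \S~1 of \cite{laf}.

\begin{itemize}

\item[(i)] (Cohomology). \emph{The sheaf $\mathcal{S}_{V_\lambda}$ is the intersection complex of the closure of $\Gr^\lambda$, normalized to be $\Ql[d_\lambda](d_\lambda/2)$ on $\Gr^\lambda$. We have $V = \bigoplus_j H^j(\Gr,\mathcal{S}_V)(j/2)$, with trivial Frobenius action, and the grading is given by the element $h = 2\rho$ of $\widehat{\mathfrak{g}} = {\rm Lie}\,\Gd$.}

\item[(ii)] (Fusion). \emph{Let $C$ be a smooth curve, $I$ a finite set and $W$ a representation of $\Gd^I$. There is a complex $\mathcal{S}_{I,W}$ on the Beilinson-Drinfeld Grassmannian $p : \Gr_I \rightarrow C^I$, with support proper over $C^I$. It is functorial in $W$ and compatible with restriction to diagonals. For $W = \boxtimes_i W_i$, its fibre over a tuple of distinct points is $\boxtimes_i \mathcal{S}_{W_i}$, independently of the choice of local coordinates. The sheaf $\bigoplus_j R^jp_*\mathcal{S}_{I,W}(j/2)$ is constant with stalk $W$.}

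\item[(iii)] (Lefschetz class). \emph{Cup product with the first Chern class of an ample line bundle on $\Gr$ is the action of a principal nilpotent element $e \in \widehat{\mathfrak{g}}$, with $[h,e]=2e$.}

\item[(iv)] (Duality). \emph{Verdier duality $\mathbb{D}$ commutes with convolution. The isomorphisms $H^*(\Gr,\mathbb{D}\mathcal{S}) \simeq H^*(\Gr,\mathcal{S})^*$ are compatible with tensor products, up to a sign depending only on the parities of the components supporting the factors.}

\end{itemize}

Property (iv) follows from the K\"unneth formula off the diagonal of $C^2$, because the fusion product is universally locally acyclic over $C^2$.

\bigskip

\noindent{\bf 3.2} Let $\Gr'$ be the affine Grassmannian in a variable $u$, and let $\iota : \Gr' \rightarrow \Gr$ be given by $u = t^2$. It maps $\Gr'^{\lambda}$ into $\Gr^{2\lambda}$. Hence $\iota^{-1}(\Gr^\mu)$ is $\Gr'^\lambda$, as a set, if $\mu = 2\lambda$, and is empty if $\mu \notin 2\Lambda$. In particular, $\iota^*\mathcal{S}_V$ has projective support. Since $d_{2\lambda} = 2d_\lambda$, the support condition for an intersection complex gives
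\begin{equation} \label{stalk}
   \iota^*\mathcal{S}_{V_\mu} \vert_{\Gr'^\lambda} = \Ql[2d_\lambda](d_\lambda) \ \text{ if } \mu = 2\lambda, \qquad
   \iota^*\mathcal{S}_{V_\mu} \vert_{\Gr'^\lambda} \in D^{< -2d_\lambda} \ \text{ otherwise}.
\end{equation}
Restriction of cohomology classes, preceded by projection to degree zero, defines a linear map, functorial in $V$:
\begin{equation*}
   r_V : V = H^*(\Gr,\mathcal{S}_V) \longrightarrow H^0(\Gr',\iota^*\mathcal{S}_V).
\end{equation*}

Write $e$ as a sum of simple root vectors; these define a pinning of $\Gd$. Let $\theta_0$ be the pinned automorphism acting by $-w_0$ on $\Lambda$, where $w_0$ is the longest element of the Weyl group. From now on we take
\begin{equation*}
   \theta = \theta_0 \circ {\rm Ad}\,\rho(-1).
\end{equation*}
This is a Chevalley involution. Indeed, $\theta_0$ centralizes the principal ${\rm PGL}_2$ of the adjoint group containing $h$ and $e$ in its Lie algebra. In this ${\rm PGL}_2$, the element $\rho(-1)$ is conjugate to a representative $n$ of $w_0$, and $\theta_0 \circ {\rm Ad}\,n$ inverts the maximal torus.

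\bigskip

\noindent{\bf 3.3. Theorem.} \emph{Let $V$ be a representation of $\Gd$. Then $H^j(\Gr',\iota^*\mathcal{S}_V) = 0$ for $j>0$, and $r_V$ induces an isomorphism from the space of $\Hd$-coinvariants:}
\begin{equation*}
   V_{\Hd} \simeq H^0(\Gr',\iota^*\mathcal{S}_V).
\end{equation*}

\medskip

The proof uses the Poincar\'e pairing $B_\lambda$ on $V_\lambda = H^*(\Gr,\mathcal{S}_{V_\lambda})$.

\bigskip

\noindent{\bf 3.4. Lemma.} \emph{We have $B_\lambda(gv,\theta(g)w) = B_\lambda(v,w)$ for all $g \in \Gd$. The pairing $B_\lambda$ is symmetric. As a linear form on $V_\lambda \otimes V_\lambda$, it is non-zero on the Cartan component $V_{2\lambda}$.}

\medskip

\noindent \emph{Proof.} For $g \in \Gd$, let $\theta'(g)$ act on $H^*(\Gr,\mathcal{S})$ by the inverse transpose of the action of $g$ on $H^*(\Gr,\mathbb{D}\mathcal{S})$. By (iv), this is a tensor automorphism of the fibre functor; the signs in (iv) do not affect an inverse transpose. Thus $\theta'$ is an automorphism of $\Gd$, and $B_\lambda(gv,\theta'(g)w) = B_\lambda(v,w)$ for every $\lambda$.

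In particular, $V_\lambda \circ \theta' \simeq V_\lambda^* \simeq V_\lambda \circ \theta$ for every $\lambda$, so $\theta'\theta^{-1}$ is inner. Poincar\'e duality pairs degree $j$ with degree $-j$, which gives $\theta'(h) = h$. Cup product with a class of degree $2$ is self-adjoint, which gives $\theta'(e) = -e$. The same two equations hold for $\theta$. An inner automorphism fixing $h$ and $e$ is trivial, so $\theta' = \theta$.

Let $v$ span the cohomology in the lowest degree $-d_\lambda$. It is a lowest weight vector. Put $w = \exp(e)v$. Then $w \otimes w$ lies in $V_{2\lambda}$, and
\begin{equation*}
   B_\lambda(w,w) = B_\lambda(v,\exp(2e)v) = \frac{2^{d_\lambda}}{d_\lambda!} B_\lambda(v,e^{d_\lambda}v).
\end{equation*}
The last term is a non-zero multiple of the degree of the Schubert variety for an ample line bundle, so it is not zero. Finally, the transpose of $B_\lambda$ has the same equivariance as $B_\lambda$, since $\theta$ is an involution. The two are proportional by Schur's lemma, and they agree at $(w,w)$. \qed

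\bigskip

\noindent{\bf 3.5.} \emph{Proof of theorem.} We may assume that $V = V_\mu$. Compute the cohomology by means of the stratification by Schubert cells. By \eqref{stalk}, a cell $\Gr'^\lambda$ with $2\lambda \neq \mu$ contributes compactly supported cohomology in negative degrees only. A cell with $2\lambda = \mu$ contributes a line in degree $0$, and nothing above. So the cohomology vanishes in positive degrees.

{\sc Case 1}: $\mu \notin 2\Lambda$. Then $H^0$ is zero, and so is $V_{\Hd}$ by \eqref{ch}.

{\sc Case 2}: $\mu = 2\lambda$. Then $H^0$ has dimension at most $1$. We claim that
\begin{equation} \label{claim}
   B_\lambda \text{ vanishes on the kernel of } r_{V_\lambda \otimes V_\lambda}.
\end{equation}
Grant this. By functoriality of $r$ and Lemma~3.4, the restriction of $B_\lambda$ to $V_{2\lambda}$ is a non-zero $\Hd$-invariant linear form which vanishes on the kernel of $r_{V_{2\lambda}}$. So $r_{V_{2\lambda}}$ is non-zero, it is surjective, and it has the same kernel as this linear form. By \eqref{ch}, that is the kernel of the projection to the coinvariants.

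To prove \eqref{claim}, consider the family of double covers of the $u$-line
\begin{equation*}
   \nu_s(t) = t(t-s), \qquad s \in \mathbf{A}^1_\Omega .
\end{equation*}
A point of $\Gr'$ is a $G$-bundle on the $u$-line, trivialized away from $0$. Its pullback under $\nu_s$ is a bundle on the $t$-line, trivialized away from $0$ and $s$. This defines a morphism
\begin{equation*}
   \tilde{\iota} : \Gr' \times \mathbf{A}^1 \longrightarrow \Gr_{\{1,2\}}
\end{equation*}
over the map $s \mapsto (0,s)$. Put $\mathcal{K} = \tilde{\iota}^{\,*}\mathcal{S}_{\{1,2\},V_\lambda \boxtimes V_\lambda}$. At $s=0$ the morphism is $\iota$, so $\mathcal{K}_0 = \iota^*\mathcal{S}_{V_\lambda \otimes V_\lambda}$. If $s \neq 0$, then $\nu_s$ is \'etale and identifies the formal discs at $0$ and at $s$ with the formal disc at $u=0$. In these coordinates $\tilde{\iota}_s$ is the diagonal map, and $\mathcal{K}_s = \mathcal{S}_{V_\lambda} \otimes \mathcal{S}_{V_\lambda}$. It follows that the support of $\mathcal{K}$ is proper over $\mathbf{A}^1$.

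By (ii), each $y \in V_\lambda \otimes V_\lambda$ defines, through its component of degree zero, a global section of the degree zero direct image of $\mathcal{K}$ on $\mathbf{A}^1$. By proper base change, its germ at $0$ is $r_{V_\lambda \otimes V_\lambda}(y)$. Its germ at $s \neq 0$ is the component of degree zero of the image of $y$ under the cup product
\begin{equation*}
   V_\lambda \otimes V_\lambda \longrightarrow H^*(\Gr',\mathcal{S}_{V_\lambda} \otimes \mathcal{S}_{V_\lambda}).
\end{equation*}
The pairing $B_\lambda$ factors through this component. If the germ at $0$ vanishes, then the section vanishes on a neighbourhood of $0$, hence at some $s \neq 0$. Therefore $B_\lambda(y) = 0$. \qed

\bigskip

\noindent{\bf 3.6} We return to the curves of \S~2.1. Let $p' : \Gr'_I \rightarrow X^I$ be the base change along $\nu^I$ of the Beilinson-Drinfeld Grassmannian of $X'$. For a point $x \in X(S)$, the inverse image in $X \times S$ of the graph of $\nu(x)$ is twice the graph of $x$. Pullback of bundles therefore defines a morphism $\iota : \Gr'_I \rightarrow \Gr_I$ over $X^I$, whose geometric fibres are products of copies of the map of \S~3.2. For a representation $W$ of $\Gd^I$, restriction gives a morphism $r$ from the constant sheaf $W$ to $R^0p'_*\iota^*\mathcal{S}_{I,W}$.

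\bigskip

\noindent{\bf Corollary.} \emph{The complex $Rp'_*\iota^*\mathcal{S}_{I,W}$ lies in $D^{\leq 0}(X^I)$. For each $\Hd^I$-invariant linear form $\xi$ on $W$, there is a unique morphism of sheaves on $X^I$
\begin{equation*}
   c_\xi : R^0p'_*\iota^*\mathcal{S}_{I,W} \longrightarrow \Ql
\end{equation*}
such that $c_\xi \circ r = \xi$.}

\medskip

\noindent \emph{Proof.} Take a geometric point of $X^I$, and let $J$ be the set of its distinct coordinates. Restrict $W$ to $\Gd^J \subset \Gd^I$ and decompose it into external tensor products. By Theorem~3.3 and the K\"unneth formula, the stalk of the complex lies in degrees $\leq 0$, and the stalk of $r$ is the projection $W \rightarrow W_{\Hd^J}$. So $r$ is surjective and $\xi$ vanishes on its kernel. \qed

\section{Frobenius cycles and global parameters}

\noindent{\bf 4.1} Fix a finite subscheme $N' \subset X'$, and put $N = \nu^{-1}(N')$ and $U = X - N$. Let $\mathcal{A}_N \subset \mathcal{A}$ be the space of forms of level $N$. Every cusp form lies in such a space.

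Let $\mathfrak{p} : \Sht_I \rightarrow U^I$ be the quotient by $\Xi$ of the stack of shtukas of level $N$. A shtuka over $S$ consists of legs $x_i \in U(S)$, a $G$-bundle $\mathcal{E}$ on $X \times S$ trivialized on $N \times S$, and an isomorphism $\phi : \mathcal{E} \dashrightarrow {}^\tau\mathcal{E}$, defined away from the legs and respecting the trivialization. Here $\tau$ denotes pullback by the $q$-Frobenius of $S$. The next three properties are from \cite{laf}, and are summarized in \S~5 of \cite{lz}.

\begin{itemize}

\item[(v)] (Local model). \emph{Let $Y \subset \Gr_I \vert_{U^I}$ be a closed subscheme of finite type, stable under the positive loop group. That group acts on $Y$ through the Weil restriction $\mathcal{G}$ of $G_{\rm ad}$ from the divisor $n \sum x_i$, for $n$ large. This is a smooth group scheme over $U^I$ with connected fibres. The corresponding substack $\Sht_Y$ is a Deligne-Mumford stack locally of finite type, and the natural morphism $\epsilon : \Sht_Y \rightarrow [Y/\mathcal{G}]$ is smooth, of the same relative dimension as $\mathcal{G}$.}

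\end{itemize}

Put $\mathcal{F}_{I,W} = \epsilon^*\mathcal{S}_{I,W}$. Let $\mathcal{H}_{I,W}$ be the direct limit of the sheaves $R^0\mathfrak{p}_!\mathcal{F}_{I,W}$, taken over open substacks of finite type. Let $H_{I,W}$ be the Hecke-finite part of its stalk at a geometric generic point of the diagonal of $U^I$.

\begin{itemize}

\item[(vi)] (Partial Frobenius). \emph{Let $I = \{0,1\}$ and $i \in I$. Over the generic point of $U^I$, factor $\phi$ as $\mathcal{E} \dashrightarrow \mathcal{E}_1 \dashrightarrow {}^\tau\mathcal{E}$, where the first map is a modification at $x_i$ and the second a modification at the other leg. The rule
\begin{equation*}
   {\rm Fr}_i : (\mathcal{E} \dashrightarrow \mathcal{E}_1 \dashrightarrow {}^\tau\mathcal{E}) \longmapsto (\mathcal{E}_1 \dashrightarrow {}^\tau\mathcal{E} \dashrightarrow {}^\tau\mathcal{E}_1)
\end{equation*}
is a universal homeomorphism covering the Frobenius map ${\rm Frob}_i$ of the $i$-th factor of $U^I$. For $W = W_0 \boxtimes W_1$, the Frobenius structure of $\mathcal{S}_{W_i}$ and the identity of the other factor give ${\rm Fr}_i^*\mathcal{F}_{I,W} \simeq \mathcal{F}_{I,W}$. Pullback then gives ${\rm F}_i : {\rm Frob}_i^*\mathcal{H}_{I,W} \rightarrow \mathcal{H}_{I,W}$.}

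\item[(vii)] (Galois action). \emph{The spaces $H_{I,W}$ are functorial in $W$ and compatible with fusion of legs, and $H_{\{0\},1} = \mathcal{A}_N$. Specialization identifies $H_{I,W}$ with the Hecke-finite part of the geometric generic stalk of $\mathcal{H}_{I,W}$. By Drinfeld's lemma, the monodromy and the partial Frobenius morphisms define on it a continuous action of $\Gamma^I$. In particular, a morphism $\mathcal{H}_{I,W} \rightarrow \Ql$ which is generically invariant under the ${\rm F}_i$ induces a $\Gamma^I$-invariant linear form on $H_{I,W}$.}

\end{itemize}

The last property is the construction of Drinfeld, given in \S~6 of \cite{lz}. Let $\Reg = \mathcal{O}(\Gd)$ be the left regular representation, and put $M = H_{\{0\},\Reg}$. The constant functions give an inclusion $\mathcal{A}_N \subset M$. Let $V$ be a representation of $\Gd$, with underlying vector space $\underline{V}$. There is an equivariant isomorphism
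\begin{equation} \label{untwist}
   \vartheta : \Reg \otimes \underline{V} \longrightarrow \Reg \otimes V, \qquad f \otimes v \longmapsto \big( g \mapsto f(g) \, gv \big).
\end{equation}
Together with fusion, it identifies $M \otimes \underline{V}$ with $H_{\{0,1\},\Reg \boxtimes V}$. Let $\Gamma$ act on this space through the leg $1$.

\begin{itemize}

\item[(viii)] (Excursion operators). \emph{For $f(g) = \xi(gv)$, with $v \in V$ and $\xi \in V^*$, and for $\gamma \in \Gamma$, the endomorphism
\begin{equation*}
   S_{f,\gamma}(m) = (1 \otimes \xi)\big( \gamma(m \otimes v) \big)
\end{equation*}
of $M$ depends only on $f$ and $\gamma$. For $\gamma \in \Gamma^n$, the rule $f_1 \otimes \cdots \otimes f_n \mapsto \prod_i S_{f_i,\gamma_i}$ defines an algebra homomorphism $f \mapsto S_{f,\gamma}$ from $\mathcal{O}(\Gd^n)$ to ${\rm End}(M)$. If $f$ is invariant under conjugation, $S_{f,\gamma}$ preserves $\mathcal{A}_N$ and acts on it as the operator of \S~2.3.}

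\end{itemize}

\bigskip

\noindent{\bf 4.2. Theorem.} \emph{Let $G$ be a split connected reductive group and $K$ a global function field of characteristic $2$. Then
\begin{equation*}
   P \circ S_{f,\gamma} = 0 \quad \text{for all } n, \ f \in \mathcal{I}_n, \ \gamma \in \Gamma^n .
\end{equation*}
If $P$ is non-zero on $\mathcal{A}_\sigma$, then a conjugate of $\sigma$ has values in $\Hd$.}

\bigskip

The proof occupies the rest of this section. Let $\mathfrak{p}' : \Sht'_I \rightarrow U^I$ be the stack of shtukas on $X'$ of level $N'$, modulo $\Xi$, after base change along $\nu^I$. Pullback by $\nu$ defines a morphism $j : \Sht'_I \rightarrow \Sht_I$ over $U^I$. It commutes with the maps ${\rm Fr}_i$.

\bigskip

\noindent{\bf 4.3. Lemma.} \emph{The morphism $j$ is representable and finite.}

\medskip

\noindent \emph{Proof.} Since $j$ is $\Xi$-equivariant, we may argue before dividing by $\Xi$. Let $D = X \times_{X'} X$, with projections $p_1$ and $p_2$. Let $(\mathcal{E},\phi)$ be a shtuka over a noetherian scheme $S$. By flat descent, a lift to $\Sht'_I$ is a descent datum $\alpha : p_1^*\mathcal{E} \simeq p_2^*\mathcal{E}$ on $D \times S$ which respects the level structure and satisfies, away from the legs,
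\begin{equation} \label{descent}
   {}^\tau\alpha \circ p_1^*\phi = p_2^*\phi \circ \alpha .
\end{equation}
Embed $G$ in a special linear group. Then $\alpha$ is a section of a vector bundle $\mathcal{V}$ on $D \times S$, subject to closed conditions. For \eqref{descent}, one sees this by viewing both sides as sections with poles of bounded order along the legs. As $D$ is projective, the lifts form an affine $S$-scheme of finite type.

It remains to check the valuative criterion of properness. Let $S$ be the spectrum of a discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$, and let $\alpha$ be given on the generic fibre. Let $m \geq 0$ be least such that $\beta = \varpi^m\alpha$ is a section of $\mathcal{V}$ on $D \times S$. Suppose that $m>0$. Then the reduction $\bar{\beta}$ is not zero. The curve $D_\kappa$ is finite and flat over $X_\kappa$, so it has no embedded points, and $\bar{\beta}$ is non-zero at its generic point. The same holds for ${}^\tau\bar{\beta}$, because the Frobenius of $\kappa$ is faithfully flat. But \eqref{descent} gives
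\begin{equation*}
   {}^\tau\beta \circ p_1^*\phi = \varpi^{(q-1)m} \, p_2^*\phi \circ \beta ,
\end{equation*}
and $\phi$ is an isomorphism at the generic point of the special fibre. So ${}^\tau\bar{\beta}$ vanishes there, which is a contradiction. Hence $\alpha$ extends over $S$, and the closed conditions continue to hold. \qed

\bigskip

\noindent{\bf 4.4. Extension of the period.} Let $W$ be a representation of $\Gd^I$ and $\xi$ an $\Hd^I$-invariant linear form on $W$. We construct a morphism
\begin{equation*}
   P_\xi : \mathcal{H}_{I,W} \longrightarrow \Ql
\end{equation*}
to the constant sheaf on $U^I$.

Choose $Y$ as in (v), containing the support of $\mathcal{S}_{I,W}$. Let $Y'$ be its reduced inverse image under $\iota$; by \S~3.2, it is projective over $U^I$. Apply (v) on $X'$ with a large integer $n$, and on $X$ with the integer $2n$. This gives groups $\mathcal{G}' \rightarrow \mathcal{G}$ for which $\iota$ is equivariant. Let $m$ be the relative dimension of $\mathcal{G}'$. The morphism $\mathfrak{p}'$ factors as
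\begin{equation*}
   \Sht'_{Y'} \xrightarrow{\ \epsilon'\ } [Y'/\mathcal{G}'] \xrightarrow{\ p'\ } [U^I/\mathcal{G}'] \xrightarrow{\ b\ } U^I ,
\end{equation*}
where $\epsilon'$ and $b$ are smooth, of relative dimensions $m$ and $-m$. The complex $\mathcal{K} = \iota^*\mathcal{S}_{I,W}$ lives on $[Y'/\mathcal{G}']$, and $j^*\mathcal{F}_{I,W} = \epsilon'^*\mathcal{K}$.

The morphism $c_\xi$ of \S~3.6 descends to $[U^I/\mathcal{G}']$, because $\mathcal{G}'$ has connected fibres. Since $Rp'_!\mathcal{K}$ lies in degrees $\leq 0$, it defines a morphism $Rp'_!\mathcal{K} \rightarrow \Ql$. Restrict to an open substack of finite type of $\Sht_Y$ and to its inverse image. Using the six operations for stacks \cite{lo}, form the composite
\begin{equation} \label{cycle}
   R\mathfrak{p}_!\mathcal{F}_{I,W} \rightarrow R\mathfrak{p}'_!\epsilon'^*\mathcal{K} \rightarrow Rb_!Rp'_!\mathcal{K}[-2m](-m) \rightarrow Rb_!\Ql[-2m](-m) \rightarrow \Ql .
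\end{equation}
The first arrow is pullback along the finite morphism $j$. The others are the trace of $\epsilon'$, the morphism $c_\xi$ and the trace of $b$. Take cohomology in degree zero and pass to the limit to obtain $P_\xi$.

Trace maps are transitive and commute with base change, and $c_\xi$ is determined by $\xi$. So $P_\xi$ does not depend on $Y$ or $n$, is linear in $\xi$, and has the following properties.

\begin{enumerate}

\item If $a : W_1 \rightarrow W$ is a morphism of representations, then $P_\xi \circ \mathcal{H}(a) = P_{\xi \circ a}$. In particular, $P_\xi$ is defined for direct limits of representations, such as $\Reg$.

\item The restriction of $P_\xi$ to the diagonal of $U^I$ is the morphism with one leg attached to $\xi$ and to the restriction of $W$ to the diagonal $\Gd$.

\item If $W$ is trivial and $\xi=1$, then $P_\xi$ is a non-zero multiple of $P$ on $\mathcal{A}_N$.

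\end{enumerate}

For (3), note that the fibres of $\mathfrak{p}'$ are then the discrete groupoid of bundles on $X'$ with level structure, modulo $\Xi$. The trace sends $\varphi$ to $\sum_{\mathcal{E}'} \varphi(\nu^*\mathcal{E}')/|{\rm Aut}\,\mathcal{E}'|$. This is $P(\varphi)$ divided by the volume of the congruence subgroup of level $N'$.

\bigskip

\noindent{\bf 4.5. Lemma.} \emph{Let $I = \{0,1\}$. The linear form $P_\xi$ on $H_{I,W}$ is $\Gamma^I$-invariant.}

\medskip

\noindent \emph{Proof.} By (vii), it is enough to prove invariance under each ${\rm F}_i$ over the generic point of $U^I$. By (1) and \eqref{ch}, we may assume that $W = V_{2\lambda_0} \boxtimes V_{2\lambda_1}$. Take for $Y$ the support of $\mathcal{S}_{I,W}$. Put $d_i = d_{\lambda_i}$ and $d = d_0+d_1$.

Over the generic point, $\Sht'_{Y'}$ is stratified by the types $(\mu_0,\mu_1)$ of the two modifications. By (v), each stratum is smooth of dimension $d_{\mu_0} + d_{\mu_1}$. The stratum $T$ of type $(\lambda_0,\lambda_1)$ is open, and $j^*\mathcal{F}_{I,W}$ restricts to $\Ql[2d](d)$ on it. By \eqref{stalk}, the other strata have no compactly supported cohomology in degrees $\geq 0$. So, for a geometric point $x$ over the generic point of $U^I$, the map
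\begin{equation} \label{open}
   H_c^{2d}(T_x,\Ql(d)) \longrightarrow H_c^0(\Sht'_{Y',x},j^*\mathcal{F}_{I,W})
\end{equation}
is surjective.

The corresponding open stratum of $Y'$ is geometrically connected. On its top cohomology, $c_\xi$ is therefore $c$ times the trace, for some $c \in \Ql$ independent of $x$. By transitivity of traces, the composite of \eqref{open} with the last three arrows of \eqref{cycle} is $c$ times the trace of $T_x$. It remains to compare this trace at $x$ and at $x' = {\rm Frob}_i(x)$.

We claim that ${\rm Fr}_i : T_x \rightarrow T_{x'}$ is finite locally free of degree $q^{d_i}$. Take an $S$-point $(\mathcal{E}_1 \dashrightarrow \mathcal{E}_2 \dashrightarrow {}^\tau\mathcal{E}_1)$ of $T_{x'}$. The modifications $\mathcal{E} \dashrightarrow \mathcal{E}_1$ of type $\lambda_i$ at $\nu(x_i)$ form a smooth $S$-scheme $Q$ of relative dimension $d_i$. The modification $\mathcal{E}_2 \dashrightarrow {}^\tau\mathcal{E}_1$ is a section of the Frobenius twist $Q^{(q)}$. A lift to $T_x$ is a modification $\mathcal{E} \dashrightarrow \mathcal{E}_1$ whose pullback by $\tau$ is this section. So the fibre of ${\rm Fr}_i$ is a fibre of the relative Frobenius $Q \rightarrow Q^{(q)}$, which proves the claim.

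Pullback by ${\rm Fr}_i$ therefore multiplies the trace by $q^{d_i}$. On the other hand, $\mathcal{S}_{V_{2\lambda_i}}$ is $\Ql[2d_i](d_i)$ on its open cell, so the Frobenius structure used in (vi) contributes the factor $q^{-d_i}$. The two factors cancel. \qed

\bigskip

\noindent{\bf 4.6.} \emph{Proof of theorem.} Let $\eta : \Reg \rightarrow \Ql$ be restriction of functions to $\Hd$, followed by the invariant mean of the reductive group $\Hd$. It is $\Hd$-invariant and $\eta(1) = 1$. By (1) and (3), the linear form $P_\eta$ on $M$ restricts to a non-zero multiple of $P$ on $\mathcal{A}_N$.

Let $f \in \mathcal{O}(\Gd)$ be invariant under left translation by $\Hd$. Write $f(g) = \xi(gv)$, with $v \in V$ and $\xi \in (V^*)^{\Hd}$. Since $\xi(gv) = \xi(v)$ for $g \in \Hd$, the isomorphism \eqref{untwist} satisfies $(\eta \otimes \xi) \circ \vartheta = \eta \otimes \xi$. By (1) and (2), the linear form $P_{\eta \boxtimes \xi}$ on $H_{\{0,1\},\Reg \boxtimes V}$ thus corresponds to $P_\eta \otimes \xi$ on $M \otimes \underline{V}$. By Lemma~4.5, for $\gamma \in \Gamma$ and $m \in M$,
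\begin{equation*}
   P_\eta(S_{f,\gamma}m) = (P_\eta \otimes \xi)\big( \gamma(m \otimes v) \big) = P_\eta(m)\,\xi(v) = f(1)\,P_\eta(m).
\end{equation*}
So $P_\eta$ vanishes on the image of $S_{f-f(1),\gamma}$.

The quotient $\Hd \backslash \Gd$ is affine, and $\Hd$ is the scheme-theoretic fibre of $\Gd$ over its base point. Hence the functions $f - f(1)$ generate the ideal of $\Hd$ in $\mathcal{O}(\Gd)$. Their pullbacks under the $n$ projections generate the ideal of $\Hd^n$ in $\mathcal{O}(\Gd^n)$. By (viii), $P_\eta \circ S_{f,\gamma} = 0$ for every $f$ in the latter ideal and every $\gamma \in \Gamma^n$. Taking $f \in \mathcal{I}_n$ and restricting to $\mathcal{A}_N$ gives the first assertion.

Let $\varphi \in \mathcal{A}_\sigma$ satisfy $P(\varphi) \neq 0$, and let $f \in \mathcal{I}_n$. We have $(S_{f,\gamma} - f(\sigma(\gamma)))^a \varphi = 0$ for some $a \geq 1$. Applying $P$ gives $f(\sigma(\gamma))^a P(\varphi) = 0$. Lemma~2.4 completes the proof. \qed

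\section{Local distinction and existence of distinguished forms}

Throughout this section, $E = \kappa((t))$ with $\kappa$ finite of characteristic $2$, and $F = E^2 = \kappa((t^2))$. The group $G(E)$ acts on $C_c^\infty(G(E))$ by right translation. For $\Phi \in C_c^\infty(G(E))$, put
\begin{equation*}
   I(\Phi) = \int_{G(F)} \Phi(h) \, dh .
\end{equation*}

\medskip

\noindent{\bf 5.1. Theorem.} \emph{Let $G$ be a split connected reductive group. Let $\pi$ be a smooth irreducible representation of $G(E)$ with a non-zero $G(F)$-invariant linear form. Then a conjugate of $\sigma_\pi$ has values in $\Hd$.}

\bigskip

The passage from Theorem~4.2 requires a supply of distinguished cusp forms. We construct them under the condition
\begin{equation} \label{cond}
   \text{no coroot of } G \text{ lies in } 2\Lambda .
\end{equation}
It holds if the derived group of $G$ is simply connected. The only simple groups for which it fails are the groups ${\rm SO}_{2n+1}$, $n \geq 1$. The functions in the next lemma are of the familiar kind attached to elliptic characters of a Moy-Prasad quotient; compare \cite{ry}.

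\bigskip

\noindent{\bf 5.2. Lemma.} \emph{Assume \eqref{cond}, and assume that $|\kappa|$ exceeds the number of roots of $G$. There is a $\Phi \in C_c^\infty(G(E))$ such that $I(\Phi) \neq 0$ and
\begin{equation*}
   \int_{R(E)} \Phi(xny) \, dn = 0
\end{equation*}
for all $x,y \in G(E)$ and every unipotent radical $R$ of a proper parabolic $E$-subgroup.}

\medskip

\noindent \emph{Proof.} Let $S$ be a maximal torus of $G_\kappa$ contained in no proper parabolic $\kappa$-subgroup, for instance a Coxeter torus. By \eqref{cond}, the elements $H_\alpha = d\alpha^\vee(1)$ of ${\rm Lie}(S) \otimes \bar{\kappa}$ are non-zero. Each equation $L(H_\alpha) = 0$ thus defines a proper subspace of the $\kappa$-vector space ${\rm Lie}(S)^*$. By the hypothesis on $\kappa$, some $L$ satisfies none of them. Extend $L$ to $\mathfrak{g} = {\rm Lie}(G_\kappa)$ by zero on the root spaces.

We claim that a parabolic subgroup over $\bar{\kappa}$ whose nilpotent radical is killed by $L$ contains $S$. Fix a system of positive roots for $S$. By the Bruhat decomposition, the subgroup is $uQu^{-1}$, where $Q \supset S$ and $u = \prod u_\beta(c_\beta)$. The product is over the positive roots $\beta$ such that $-\beta$ occurs in the nilpotent radical of $Q$. If $u \neq 1$, let $\alpha$ have minimal height among the roots with $c_\alpha \neq 0$. The component of ${\rm Ad}(u)E_{-\alpha}$ in ${\rm Lie}(S) \otimes \bar\kappa$ is $\pm c_\alpha H_\alpha$, where $E_{-\alpha}$ is a Chevalley root vector. So $L({\rm Ad}(u)E_{-\alpha}) \neq 0$, a contradiction. This proves the claim. By the choice of $S$, the form $L$ is non-zero on the nilpotent radical of every proper parabolic $\kappa$-subgroup.

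Let $J_i$ be the kernel of reduction modulo $t^i$ on $G(\kappa[[t]])$, so that $J_1/J_2 = \mathfrak{g}$. Let $\psi_0$ be a non-trivial character of $\kappa$. Let $\Phi$ be the character $\psi_0 \circ L$ of $J_1$, extended by zero. Since $G(F) \cap J_1 \subset J_2$, we have $I(\Phi) \neq 0$.

A proper parabolic $E$-subgroup extends over $\kappa[[t]]$, and $R(E) \cap J_1$ maps onto the nilpotent radical of its reduction. So $\Phi$ is a non-trivial character of $R(E) \cap J_1$. If the integrand in the statement is not identically zero, we may translate $n$ and assume that $xy \in J_1$. Then $\Phi(xny) = \Phi(xy)\Phi(y^{-1}ny)$, and the integral vanishes by the previous remark applied to $y^{-1}Ry$. \qed

\bigskip

For $\Phi \in C_c^\infty(G(\A_K))$, consider the Poincar\'e series
\begin{equation*}
   \Theta(\Phi)(g) = \sum_{\delta \in G(K)} \sum_{z \in \Xi} \Phi(\delta z g).
\end{equation*}
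The map $\Theta$ commutes with right translations.

\bigskip

\noindent{\bf 5.3. Lemma.} \emph{Assume \eqref{cond}. Let $v$ be a place of $K$, and let $\Phi_v \in C_c^\infty(G(K_v))$ satisfy $I(\Phi_v) \neq 0$. There is a test function $\Phi^v$ away from $v$ such that $\Theta(\Phi'_v \otimes \Phi^v) \in \mathcal{A}$ for every $\Phi'_v$, and $P(\Theta(\Phi_v \otimes \Phi^v)) \neq 0$.}

\medskip

\noindent \emph{Proof.} At a place $w \neq v$ of large degree, take the function of Lemma~5.2. Then all constant terms of the series vanish. At a third place $w'$, take the characteristic function of a small compact open subgroup. At every other place, take the characteristic function of the integral points. For $\Phi = \Phi_v \otimes \Phi^v$, unfolding gives
\begin{equation*}
   P(\Theta(\Phi)) = \sum_{\delta \in G(K)/G(k)} \int_{G(\A_k)} \Phi(\delta h) \, dh .
\end{equation*}
In a faithful representation of $G$, put $\partial g = dg \cdot g^{-1}$. This is a continuous map from $G(\A_K)$ to matrices of adelic differentials. It is right invariant under $G(\A_k)$, because the differential of a square is zero. If $\delta$ contributes to the sum, then $\partial\delta$ is a matrix of rational differentials lying in the compact set $\partial({\rm supp}\,\Phi)$. There are finitely many such matrices, and shrinking the subgroup at $w'$ removes all the non-zero ones. Finally, $\partial\delta = 0$ implies $\delta \in G(k)$, since the kernel of $d$ on $K$ is $K^2$. Only the term $\delta=1$ remains, and it is a product of non-zero local integrals. \qed

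\bigskip

\noindent{\bf 5.4.} \emph{Proof of theorem.} {\sc Case 1}: $G$ satisfies \eqref{cond}. Write $E = K_v$ with $K = \kappa(t)$. Let $f \in \mathcal{I}_n$ and $\gamma \in \mathcal{W}_E^n$, and put $z = z_{f,\gamma}$. By property (b), $z$ acts on each irreducible $\Pi \subset \mathcal{A}_\sigma$ by $f(\sigma(\gamma))$. By Theorem~4.2, this scalar is zero unless $P$ vanishes on $\Pi$. Since $\mathcal{A}$ is semisimple, $P \circ z = 0$.

If we had $I(z\Phi) \neq 0$, then Lemma~5.3 applied to $z\Phi$ would give $P(z\Theta(\Phi \otimes \Phi^v)) \neq 0$. Hence $I(z\Phi) = 0$ for every $\Phi \in C_c^\infty(G(E))$. As $z$ commutes with left translations,
\begin{equation} \label{kill}
   \int_{G(F)} (z\Phi)(gh) \, dh = 0 \quad \text{for all } g \in G(E).
\end{equation}

Let $l$ be a non-zero $G(F)$-invariant linear form on $\pi$, and choose a vector $x$ with $l(x) \neq 0$. The map $T(\Phi) = \int \Phi(g) \pi(g^{-1})x \, dg$ is $G(E)$-equivariant, and $T(\Phi) = x$ for a suitable $\Phi$. The function $g \mapsto l(\pi(g^{-1})x)$ is right invariant under $G(F)$. So \eqref{kill} gives
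\begin{equation*}
   0 = l(T(z\Phi)) = f(\sigma_\pi(\gamma)) \, l(x).
\end{equation*}
We conclude by Lemma~2.4.

{\sc Case 2}: $G$ general. Choose a split central extension $G_1 \rightarrow G$ by a split torus, such that $G_1$ has simply connected derived group. The inflation of $\pi$ to $G_1(E)$ is irreducible and has a non-zero $G_1(F)$-invariant linear form. By {\sc Case}~1 and property (c), $\sigma_\pi$ is fixed by a Chevalley involution of $\Gd_1$. The subgroup $\Gd \subset \Gd_1$ is the common kernel of some characters, each of which the involution sends to its inverse. So the involution preserves $\Gd$, and restricts to a Chevalley involution of $\Gd$. \qed

\bigskip

\noindent{\bf 5.5. Corollary.} \emph{Let $K$ be a global function field of characteristic $2$.}

\begin{enumerate}

\item (Orthogonality). \emph{Let $\sigma$ be the parameter of a cusp form with non-zero Frobenius period, or of a representation as in Theorem~5.1. Then $r \circ \sigma$ preserves a non-degenerate symmetric bilinear form, for every algebraic representation $r$ of $\Gd$.}

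\item (Existence). \emph{If $G$ satisfies \eqref{cond}, there are cusp forms on $G(\A_K)$ with non-zero Frobenius period. Their distinguished components have parameters with values in $\Hd$.}

\item (Vanishing). \emph{If $G = {\rm SO}_{2n+1}$, then $P$ vanishes on $\mathcal{A}_\sigma$ whenever the image of $\sigma$ lies in no proper parabolic subgroup.}

\end{enumerate}

\noindent \emph{Proof.} For (1), the forms $B_\lambda$ are symmetric and $\Hd$-invariant by Lemma~3.4. Part (2) follows from Lemma~5.3 and Theorem~4.2. For (3), $\Hd = {\rm GL}_n$ is a Levi subgroup of ${\rm Sp}_{2n}$. \qed

\bigskip

On the level of Satake parameters, the condition we have obtained cannot be improved. Put $J = G(\kappa[[t]])$. For $f \in \mathcal{O}(\Gd)^{\Gd}$, let $T_f$ be the element of the spherical Hecke algebra with Satake transform $f$.

\bigskip

\noindent{\bf 5.6. Proposition.} \emph{Assume \eqref{cond}. Then $T_f$ annihilates $C_c^\infty(G(F) \backslash G(E))^J$ if and only if $f$ vanishes on $\Hd$.}

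\medskip

\noindent \emph{Proof.} By property (c), $T_f$ acts on $J$-fixed vectors as $z = z_{f,\gamma}$, where $\gamma$ is a Frobenius element. If $f$ vanishes on $\Hd$, then $I \circ z = 0$ by \S~5.4. Applying this to all right translates shows that $z$ annihilates the quotient $C_c^\infty(G(F) \backslash G(E))$ of $C_c^\infty(G(E))$.

For the converse, let $R$ be the unipotent radical of the standard Borel subgroup. Define a character of $R(E)$ by $\psi(n) = \psi_0 \big( \sum_\alpha {\rm res}(n_\alpha \, dt) \big)$, where the $n_\alpha$ are the simple root coordinates. It is generic, unramified, and trivial on $R(F)$. For $\mu$ dominant, let $W_\mu$ be the $J$-invariant $\psi$-Whittaker function supported on $R(E)t^\mu J$ with $W_\mu(t^\mu) = |\kappa|^{-d_\mu/2}$. By the Casselman-Shalika formula, in the form given in \cite{fgkv}, the operator attached to the character of $V_\mu$ sends $W_0$ to $W_\mu$ or to $W_{-w_0\mu}$, according to conventions. The Iwasawa decomposition of $G(F)$ gives
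\begin{equation*}
   \int_{R(F) \backslash G(F)} W_\mu(h) \, dh = \sum_{\lambda \in \Lambda} |\kappa|^{\langle 2\rho,\lambda \rangle} W_\mu(t^{2\lambda}).
\end{equation*}
This is $1$ if $\mu \in 2\Lambda$ and $0$ otherwise. By \S~3.5, it is equal to $\dim V_\mu^{\Hd}$. Hence, for every $f$, the integral of $T_fW_0$ over $R(F) \backslash G(F)$ is the mean $\eta(f)$ of $f$ over $\Hd$.

Suppose that $T_f$ annihilates $C_c^\infty(G(F) \backslash G(E))^J$. For $f' \in \mathcal{O}(\Gd)^{\Gd}$, put $\Phi = T_{ff'}\mathbf{1}_J$. Every left translate of $\Phi$ lies in the image of $T_f$, so it has integral zero over $G(F)$. Therefore
\begin{equation*}
   \eta(ff') = \int_{R(E)/R(F)} \psi(n)^{-1} \int_{G(F)} \Phi(nh) \, dh \, dn = 0 .
\end{equation*}
Identify $\Ql$ with $\mathbb{C}$, and choose $f'$ equal to the complex conjugate of $f$ on compact subgroups of $\Gd$. Then $|f|^2$ has integral zero over a maximal compact subgroup of $\Hd$. So $f$ vanishes on $\Hd$. \qed

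\bigskip

\noindent{\bf 5.7. A note on odd characteristic.} The period over $G(K^p)$ makes sense in any characteristic $p$. The map $u = t^p$ sends $\Gr'^\lambda$ into a cell of dimension $pd_\lambda$, and the cohomology contributed by $\Gr'^\lambda$ lies in degrees $\leq (2-p)d_\lambda$. For odd $p$, only central coweights reach degree zero, and the method gives no more than a condition on the central character. The Frobenius cycles have middle dimension precisely when $p=2$.

\end{document}
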